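\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A central limit theorem for the shortest $2$-factor of a random
  sample in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove a central limit theorem for the length of the shortest
  $2$-factor (a system of disjoint cycles through all points) of $n$
  independent uniform points in a $d$-dimensional convex body, for
  every $d\geq3$. The variance is asymptotic to a positive constant
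  times $n^{1-2/d}$. The same statements are proved for the shortest
  $k$-regular spanning graph for each $k\geq2$. The main step shows
  that the optimal graph and its blockwise approximation differ locally
  along at most one alternating trail.

  \noindent AMS 60D05; 60F05; 90C27
\end{abstract}

\section{Introduction}
\label{sec:intro}

The study of optimal graphs on random samples goes back to the law of
large numbers for the travelling salesman tour \cite{bhh}, and is
surveyed in \cite{steele,yukich}. If the tour is not required to be
connected, one obtains the shortest \emph{$2$-factor}, a classical
relaxation of the travelling salesman problem. More generally, a
\emph{$k$-factor} of a finite set $X\subset\R^d$ is a simple graph on
$X$ with all degrees equal to $k$. It exists if $X$ has $n>k$ points
and $kn$ is even. Let $L(X)$ be the least total edge length of a
$k$-factor of $X$.

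For $n$ uniform points in the unit cube, the length of the shortest
$2$-factor is asymptotic to a constant times $n^{1-1/d}$. Frieze and
Pegden \cite{fp} showed that this constant is smaller than the one for
the tour. Far less is known about fluctuations. Central limit theorems
are available for graphs defined by local rules \cite{ab}, for the
minimal spanning tree \cite{alex,kl}, and for functionals that
stabilise, meaning that the effect of one additional point is
determined by the sample near it \cite{py}. For $k$-factors one
additional point may change the optimum along an arbitrarily long
alternating trail. To our knowledge, neither stabilisation nor a
central limit theorem has been published for them.

The closest earlier work is that of Krishnan and Ray \cite{kr} on the
disordered monomer-dimer model on $\Z^d$. They obtain a central limit
theorem for its ground state energy by excluding infinite paths on
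which two ground states disagree. In that model the weights are
independent, and an alternating path can be ended at any vertex by
paying for a monomer. Neither feature is present here, since the
weights are distances and all degrees are prescribed.

\begin{theorem}
  \label{th:main}
  Let $d\geq3$ and $k\geq2$. There is $\sigma=\sigma(d,k)\in(0,\infty)$
  with the following property. If $K\subset\R^d$ is a convex body of
  unit volume and $L_n$ is the length of the shortest $k$-factor of $n$
  independent uniform points in $K$, then, as $n\to\infty$ with $kn$
  even,
  \begin{displaymath}
    \frac{\Var L_n}{n^{1-2/d}}\to\sigma^2
    \qquad\text{and}\qquad
    \frac{L_n-\E L_n}{n^{1/2-1/d}}\to\mathcal{N}(0,\sigma^2)
    \quad\text{in distribution.}
  \end{displaymath}
\end{theorem}

The proof compares $L$ with a functional that is a sum over large
cubes. The two optimal graphs differ along alternating trails. If two
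long trails pass near each other, then one of them can absorb, at zero
mean cost, the degree defects made by switching a part of the other.
This bounds the alternating sums of lengths along a trail, and such a
bound is incompatible with moving a single point. So locally there is
at most one trail. Switching it throughout a cube of side $R$ costs
$O(R)$, which for $d\geq3$ is negligible on the scale $R^{d/2}$ of the
fluctuations.

Several ingredients come from elsewhere. The blockwise functional is a
boundary functional in the sense of Redmond and Yukich \cite{ry}.
Contradictions obtained from local changes along an infinite line of
disagreement appear in \cite{ns} and \cite{kr}, and the local
approximation of an invariant quantity far along an infinite cluster
is as in \cite{ls}. The comparison of a boundary cost with bulk
fluctuations follows Aizenman and Wehr \cite{aw}, and is carried out by
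a small perturbation of the sample in the manner of \cite{chat}.
Martingales that reveal the points one by one were applied to tours in
\cite{rt}. Our argument gives neither the value of $\sigma$ nor a rate
of convergence, and it does not cover $d=2$ or the travelling salesman
tour itself.

Section~\ref{sec:local} collects estimates for local changes of
factors. In Section~\ref{sec:trails} we pass to the Poisson limit and
show that there is at most one trail. Section~\ref{sec:displace}
deduces that the two functionals respond in the same way to local
displacements, and Section~\ref{sec:variance} shows that their
difference has a small variance. The proof is completed in
Section~\ref{sec:depois} by de-Poissonisation.

\bigskip

The closed ball with centre $x$ and radius $r$ is $B(x,r)$. A
\emph{configuration} is a finite family of points, some of which may
occupy the same position, and $X+x$ is $X$ with one more point at $x$.
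The total edge length of a graph $\Gamma$ is $|\Gamma|$. We work with
the sample $\Xi=(\xi_1,\dots,\xi_n)$ of independent uniform points in
$K_n=n^{1/d}K$, so that $L(\Xi)$ is distributed as $n^{1/d}L_n$. Unless
stated otherwise, $C$ and $c$ are positive constants that depend only
on $d$, $k$ and $K$.

\section{Local changes of factors}
\label{sec:local}

For $\ell\geq1$ call an open cube of the grid $\ell\Z^d$ a \emph{block}
if it lies in $K_n$. Let $\delta(x)$ be the distance from $x$ to the
complement of the union of all blocks. Define
\begin{displaymath}
  L'(X)=\min_\Gamma\Big(|\Gamma|+\sum_{x\in X}(k-\deg_\Gamma x)\,
  \delta(x)\Big),
\end{displaymath}
where $\Gamma$ ranges over the simple graphs on $X$ with degrees at
most $k$. We regard each missing degree at $x$ as a \emph{wall edge} of
length $\delta(x)$, which joins $x$ to an extra vertex called the wall.
If $x$ and $y$ are not in a common block, then
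$|x-y|\geq\delta(x)+\delta(y)$. Hence
\begin{equation}
  \label{eq:additive}
  L'(X)=\sum_{\text{blocks }\Lambda}L'(X\cap\Lambda)\,.
\end{equation}

Let $H$ stand for either $L$ or $L'$, wall edges being allowed only in
the second case. Clearly $H$ is $k$-Lipschitz in the position of each
point. A \emph{pseudo-factor} of $X$ is a multigraph in which every
point of $X$ has degree $k$, with loops counted twice. Its
\emph{surplus} edges are the loops and all but one edge from each
family of parallel edges between two points of $X$. Put $N=3(k+1)^2$.
For $x\in\R^d$ let $\rho_X(x)$ be the least $r$ such that $B(x,r)$
contains at least $N$ points of $X$. This is a $1$-Lipschitz function
of $x$. The first lemma uses the standard switching of two edges.

\begin{lemma}
  \label{le:switch}
  Let $\Gamma$ be a pseudo-factor of $X$, and let an endpoint $x_e$ be
  selected on each surplus edge $e$. Then
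  $H(X)\leq|\Gamma|+2\sum_e\rho_X(x_e)$.
\end{lemma}
\begin{proof}
  Let $e=xy$ be surplus and $x=x_e$. At most $2(1+k+k^2)<N$ points are
  within graph distance two of $\{x,y\}$, the wall being ignored. So
  some other point $a$ satisfies $|x-a|\leq\rho_X(x)$. Take an edge
  $ab$, a surplus one if possible, and replace $xy,ab$ by $xa,yb$. The
  degrees are unchanged and the length grows by at most $2|x-a|$, also
  when $b$ is the wall. No surplus edge is created, unless $xy$ and
  $ab$ are both loops. In that case the two loops are replaced by one
  surplus edge and one ordinary edge, and we select the endpoint $a$.
  Now use induction on the number of surplus edges.
\end{proof}

Call two edges $xp$ and $yq$, with their endpoints in this order,
\emph{compatible} if $x,y$ are distinct and non-adjacent and so are
$p,q$. The second condition is dropped if $p$ or $q$ is the wall. Then
$xp,yq$ may be replaced by $xy,pq$, where an edge from the wall to
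itself is discarded. In a simple graph with degrees at most $k$, any
family of more than $2k(k+1)$ edges contains a compatible pair.

\begin{lemma}
  \label{le:cluster}
  If at least $N$ points of $X$ are located at $a$, then
  $H(X+a+a)=H(X)$. In general,
  \begin{equation}
    \label{eq:add-two}
    |H(X+a+a)-H(X)|\leq 2kN\rho_X(a)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Join the two new points by $k$ parallel edges. Since $\rho_X(a)=0$,
  Lemma~\ref{le:switch} gives $H(X+a+a)\leq H(X)$.

  Let $A$ be the family of points of $X+a+a$ located at $a$. Take an
  optimal graph for $X+a+a$ with the fewest edges leaving $A$. No two
  of these edges, directed away from $A$, are compatible, since
  replacing them would not increase the length. So there are at most
  $2k(k+1)$ of them, and two points of $A$ have all their edges inside
  $A$. Delete these two points and join the freed ends of edges in
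  pairs. This gives a pseudo-factor of $X$ of the same length, and
  Lemma~\ref{le:switch} yields $H(X)\leq H(X+a+a)$.

  To obtain (\ref{eq:add-two}), move the $N$ points of $X$ nearest to
  $a$ to the position $a$ and use the Lipschitz property.
\end{proof}

\begin{lemma}
  \label{le:long}
  In an optimal graph for $H$, at most $C$ edges of length greater than
  $r$ have an endpoint in a given set of diameter at most $r/10$.
\end{lemma}
\begin{proof}
  Two points of the set that carry wall edges longer than $r$ are
  adjacent, since otherwise it would be cheaper to join them. So there
  are at most $k^2$ such wall edges. If there are sufficiently many
  other long edges, directed away from the set, then more than
  $2k(k+1)$ of them make mutual angles at most $\pi/3$. A compatible
  pair $xp,yq$ among these satisfies
  \begin{displaymath}
    |x-y|+|p-q|\leq r/5+\max(|x-p|,|y-q|)<|x-p|+|y-q|\,,
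  \end{displaymath}
  which contradicts optimality.
\end{proof}

We shall use the following fact several times.
\begin{description}
\item[(A)] If $P\subset\R^d$ is finite and non-empty, then every level
  set of a function of the form
  $x\mapsto\sum_{p\in P}\pm|x-p|+\langle u,x\rangle$ has zero volume.
\end{description}
Indeed, this function is real analytic on the connected set
$\R^d\setminus P$, and it is not constant, being non-differentiable at
the points of $P$. Since $\delta$ is piecewise affine, \textbf{(A)}
implies that the optimal graphs for $L(\Xi)$ and $L'(\Xi)$ are almost
surely unique. Denote them by $M$ and $M'$, not including the wall
edges in $M'$. Call a sample point \emph{regular} if it has no wall
edge. For a sample point $x$ let $\lambda(x)$ be the sum of
$\rho_\Xi(x)$ and the length of the longest edge of $M\cup M'$ at $x$.

From here to the end of Section~\ref{sec:variance}, $n$ tends to
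infinity along some sequence with $kn$ even, and $\ell$ depends on $n$
so that
\begin{equation}
  \label{eq:ell}
  \ell\to\infty\,,\qquad \ell n^{-1/d}\to0\,.
\end{equation}

\begin{lemma}
  \label{le:tail}
  We have $\Prob{\lambda(\xi_1)>r}\leq Cr^{-d}$, and so
  $\E\lambda(\xi_1)^2\leq C$. The point $\xi_1$ is regular with
  probability tending to one.
\end{lemma}
\begin{proof}
  Let $r$ be at most the diameter of $K_n$. Then
  $\vol(K_n\cap B(x,r))\geq cr^d$ for $x\in K_n$, so that
  $\rho_\Xi(\xi_1)$ has an exponentially decaying tail. Moreover, $K_n$
  is covered by $Cnr^{-d}$ sets of diameter $r/10$. By
  Lemma~\ref{le:long} and exchangeability, $\xi_1$ has an edge or a
  wall edge longer than $r$ with probability at most $Cr^{-d}$. It
  remains to note that
  $\Prob{\delta(\xi_1)\leq r}\leq C(r/\ell+\ell n^{-1/d})\to0$ for
  each fixed $r$.
\end{proof}

At each sample point, list the edges of $M\setminus M'$ and those of
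$M'\setminus M$ by increasing length, and link the $i$th edge of one
list to the $i$th edge of the other. These links split the symmetric
difference $M\sd M'$ into edge-disjoint \emph{maximal trails}. By a
\emph{trail} we mean a connected portion of one of them, possibly a
trivial one that has no edges and two coinciding ends. A trail may
visit a point up to $k$ times. For a finite trail $F$ put
\begin{displaymath}
  S(F)=|F\cap M'|-|F\cap M|\,.
\end{displaymath}
Almost surely no maximal trail $F$ is closed. Otherwise $M\sd F$ and
$M'\sd F$ would have the same degrees as $M$ and $M'$, and uniqueness
would give both $S(F)>0$ and $S(F)<0$. Thus all maximal trails end at
points that are not regular.

\begin{lemma}
  \label{le:exchange}
  Let $F_1,\dots,F_m$ be edge-disjoint trails, and let their $2m$ ends
  be arranged in any way in pairs $\{x_i,y_i\}$. Then
  \begin{displaymath}
    \Big|\sum_{i=1}^m S(F_i)\Big|
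    \leq\sum_{i=1}^m\big(|x_i-y_i|+4\lambda(x_i)+4\lambda(y_i)\big)\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Trim each trail by removing its end edges if they belong to $M'$. An
  end $x$ then moves by at most $\lambda(x)$, changes the sum of the
  $S(F_i)$ by at most $\lambda(x)$, and arrives at a point where
  $\rho_\Xi\leq\lambda(x)$. Let $F$ be the union of the trimmed trails.
  The graph $M\sd F$ is simple and lacks one degree for each end of a
  non-trivial trimmed trail. Join the paired ends by new edges, and
  shortcut these edges past the trivial trails by the triangle
  inequality. The result is a pseudo-factor in which only new edges
  need to be counted as surplus. Lemma~\ref{le:switch} and the equality
  $L(\Xi)=|M|$ give the lower bound for $\sum S(F_i)$. The upper bound
  is obtained by exchanging the roles of $M$ and $M'$ and keeping all
  wall edges.
\end{proof}

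\section{Alternating trails for Poisson processes}
\label{sec:trails}

Let $\omega_n$ be the triple $(\Xi,M,M')$ translated so that the
\emph{root} $\xi_1$ is at the origin. An event or a function is called
\emph{local} if it depends only on the points in some ball $B(0,r)$ and
the edges joining them.

The points of $\omega_n$ in $B(0,r)$ converge in total variation to a
Poisson process of unit intensity with an extra point at the origin.
Given these points, there are finitely many choices for the edges
between them, and their conditional probabilities are bounded
functions. By weak$^*$ compactness, a diagonal argument and the
Kolmogorov extension theorem, each subsequence has a further
subsequence along which the probabilities of all local events converge
to those for a random triple $\omega$. Fix such a limit, and keep the
notation $M$, $M'$, $\lambda$ and $S$ for it.

Write $\omega-x$ for $\omega$ seen from its point $x$. The mass
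transport principle (see \cite{al}) holds in the form
\begin{equation}
  \label{eq:mtp}
  \E\sum_x f(\omega,x)=\E\sum_x f(\omega-x,-x)\,,\qquad f\geq0\,.
\end{equation}
Indeed, for $\omega_n$ it follows from exchangeability. It passes to
the limit if $f$ is bounded, local and zero for large $|x|$, and
extends to all measurable $f\geq0$ by a monotone class argument. In
particular, a property that almost surely holds at the root holds at
all points.

By Lemma~\ref{le:tail}, both graphs in $\omega$ have all degrees equal
to $k$. A closed trail would be detected by a local event. Therefore
$M\sd M'$ splits into doubly infinite trails, which we call
\emph{strands}. Each strand visits a bounded set only finitely often.

\begin{lemma}
  \label{le:reservoir}
  Almost surely the following holds. If $F$ is a finite trail with ends
  $x,x'$ in a strand $\gamma$, and each of the points $y,y'$ lies on a
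  strand other than $\gamma$, then
  \begin{equation}
    \label{eq:reservoir}
    |S(F)|\leq|x-y|+|x'-y'|
    +4\big(\lambda(x)+\lambda(x')+\lambda(y)+\lambda(y')\big)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Denote the right-hand side by $b(F)$, and suppose that the claim
  fails. By (\ref{eq:mtp}) there are $r,\eps,p>0$ such that, with
  probability greater than $p$, the root is an end of a trail $F$ with
  at most $r$ edges and
  \begin{equation}
    \label{eq:violate}
    S(F)\geq b(F)+\eps\,,
  \end{equation}
  where $y,y'$ are endpoints of edges $e,e'$ of other strands. (If the
  violation has the opposite sign, replace $S$ by $-S$ throughout.)

  Fix a large integer $m$. We weaken the condition on $e,e'$ and ask
  only that they are edges of $M\sd M'$ which belong neither to $F$ nor
  to the $m$ edges before or after $F$. When this property holds, it
  can be verified inside some ball. So for large $n$ the point $\xi_1$
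  has it with probability greater than $p$. Then with probability at
  least $p/2$ at least $pn/2$ sample points have it. By
  Lemma~\ref{le:tail} and Markov's inequality, we can fix a realisation
  of $\Xi$ for which, in addition, $\sum_i\lambda(\xi_i)^2\leq Cn/p$
  and only $o(n)$ points are not regular.

  Cut the maximal trails into $q\leq kn/m+o(n)$ \emph{pieces} of at most
  $m$ edges each. Among any $j\geq2$ points of $K_n$ there are two at
  distance at most $C(n/j)^{1/d}$. Hence any even number of ends of
  pieces can be paired greedily with total distance at most
  $Cn^{1/d}q^{1-1/d}$. A point occurs at most $2k$ times as an end, so
  the sum of $\lambda$ over all ends is at most $C(qn/p)^{1/2}$. Thus
  the ends of pieces contribute at most
  \begin{displaymath}
    \beta=Cn^{1/d}q^{1-1/d}+C(qn/p)^{1/2}
  \end{displaymath}
  to the bound in Lemma~\ref{le:exchange}.

  At least $pn/4$ different trails $F$ satisfy (\ref{eq:violate}). For
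  each of them fix $y,y',e,e'$. At most $r^2q$ of these trails are not
  contained in a piece, and each shares an edge with at most $2r^2$ of
  them. So for large $m$ there are $c_1n$ edge-disjoint trails $F$, each
  inside a piece, where $c_1>0$ depends only on $p$ and $r$. The piece
  containing $F$ contains neither $e$ nor $e'$. Colour the pieces red
  or blue by independent fair coins, and retain $F$ if its piece is red
  and the pieces of $e$ and $e'$ are blue. Fix a colouring that retains
  at least $c_1n/8$ trails.

  For each retained $F$ put one mark at the end $y$ of $e$ and one at
  the end $y'$ of $e'$. The marks, counted with multiplicity, divide a
  blue piece $W$ into consecutive trails, possibly trivial ones. Choose
  either the odd-numbered or the even-numbered trails, so that the sum
  of $S$ over the chosen ones is at least $S(W)/2$. Each mark is an end
  of exactly one chosen trail, and all other ends of the chosen trails
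  are ends of pieces. By Lemma~\ref{le:exchange}, the sum of $S(W)$
  over the blue pieces is at least $-\beta$.

  Apply Lemma~\ref{le:exchange} to the retained and the chosen trails
  together, pairing the ends of each retained trail with its marks.
  This gives
  \begin{displaymath}
    \sum_{F\text{ retained}}\big(b(F)+\eps\big)-\frac{\beta}{2}
    \leq\sum_{F\text{ retained}}b(F)+\beta\,.
  \end{displaymath}
  Hence $c_1\eps\leq12\beta/n$, which is false if first $m$ and then
  $n$ are sufficiently large.
\end{proof}

Let $z$ be uniform in $B(0,t)$, $0<t\leq1$, and independent of $\Xi$.
Let $\tilde\omega_n$ be the analogue of $\omega_n$ for the sample in
which $\xi_1$ is replaced by $\xi_1+z$. The total variation distance
between the laws of $\omega_n$ and $\tilde\omega_n$ tends to zero.

\begin{lemma}
  \label{le:stable}
  Let $\pi_n(t)$ be the probability that this displacement changes $M$
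  or $M'$, regarded as graphs on the labels $1,\dots,n$. Then
  $\limsup_n\pi_n(t)\to0$ as $t\downarrow0$.
\end{lemma}
\begin{proof}
  Outside an event of probability $Cr^{-d}+o(1)$, the root is regular
  and its edges are no longer than $r$, both before and after the
  displacement. Condition on $\xi_2,\dots,\xi_n$. If the root is at $x$
  and has a prescribed set $P$ of $k$ neighbours, then the least cost is
  $\sum_{p\in P}|x-p|+c_P$. Here $c_P$ and the best choice of the
  remaining edges do not depend on $x$. So the graph can change only if
  $P$ changes to some $P'\neq P$. Then the $2k$-Lipschitz function
  \begin{displaymath}
    f(x)=\sum_{p\in P}|x-p|-\sum_{p\in P'}|x-p|
  \end{displaymath}
  satisfies $|f(\xi_1)-(c_{P'}-c_P)|\leq2kt$. For each of the two
  graphs, the probability of this is at most
  $n^{-1}\E\sum_{P\neq P'}\psi_t(P,P')$, where
  \begin{displaymath}
    \psi_t(P,P')=\sup_{a\in\R}\vol\{x:\;P\cup P'\subset B(x,r+1),\;
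    |f(x)-a|\leq2kt\}\,.
  \end{displaymath}
  The function $\psi_t$ is bounded and translation invariant. So the
  last expectation, divided by $n$, is at most a finite sum of
  integrals of $\psi_t$ over the positions of the points of $P\cup P'$
  relative to one of them. These integrals have bounded domains and do
  not depend on $n$. By \textbf{(A)}, $\psi_t\to0$ almost everywhere as
  $t\downarrow0$. It remains to use dominated convergence and to let
  $r\to\infty$.
\end{proof}

\begin{theorem}
  \label{th:one}
  Almost surely $\omega$ has at most one strand. Consequently, for each
  $R$, with probability tending to one all sample points in
  $B(\xi_1,R)$ are regular and all edges of $M\sd M'$ at these points
  belong to a single maximal trail.
\end{theorem}
\begin{proof}
  A \emph{dart} is a point together with an edge of $M\setminus M'$ at
  it. A dart determines a strand $\gamma$ and an enumeration
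  $(x_i)_{i\in\Z}$ of its successive points, in which $x_0$ is the
  given point and $x_0x_1$ is the given edge. Let $\mu$ be the measure
  on pairs $(\omega,\text{dart at the root})$ given by the expected
  number of darts. Its total mass is at most $k$. The passage to the
  dart $(x_2,x_2x_3)$ is a bijection of the darts. Let $\theta$ be this
  passage followed by the translation of $x_2$ to the origin. By
  (\ref{eq:mtp}), $\theta$ preserves $\mu$.

  Fix $b>0$. Call an index $i$ \emph{close} if
  $|x_i-y|+4\lambda(x_i)+4\lambda(y)<b$ for some point $y$ on a strand
  other than $\gamma$. Let $A_b$ be the set on which there are
  infinitely many positive and infinitely many negative close indices.
  If two strands exist with positive probability, then $\mu(A_b)>0$ for
  some $b$, by (\ref{eq:mtp}) and the Poincar\'e recurrence theorem. On
  $A_b$ define
  \begin{displaymath}
    Q=\limsup S(x_{-i}x_{-i+1}\cdots x_j)\,,
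  \end{displaymath}
  where $i,j\to\infty$ so that $-i$ and $j$ are close, and put $Q=0$
  elsewhere. Then $Q\circ\theta=Q$, and $|Q|\leq2b$ by
  Lemma~\ref{le:reservoir}.

  Along a further subsequence, $(z,\omega_n,\tilde\omega_n)$ converges
  in the same local sense to $(z,\omega,\tilde\omega)$. Here $z$ is
  independent of $\omega$, and $\tilde\omega$ has the law of $\omega$.
  Let $U_t$ be the event that the displacement changes neither the
  graphs nor the links between their edges. The lengths of the edges at
  the root and at its neighbours are almost surely distinct, so
  Lemma~\ref{le:stable} gives $\mathbf{P}(U_t)\to1$ as $t\downarrow0$.
  On $U_t$ the darts and the strands of $\omega$ and $\tilde\omega$ are
  identified. Let $\hat\mu$ be the measure given by the expected number
  of darts at the root on the event $U_t$. Each of its two marginals is
  at most $\mu$. Write $\tilde Q$ for the value of $Q$ in
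  $\tilde\omega$.

  We claim that $Q=\tilde Q$ almost everywhere with respect to
  $\hat\mu$. For $\eps>0$ choose a local function $Q'$ with
  $\mu(|Q-Q'|>\eps)<\eps$. The same bound then holds for
  $Q'\circ\theta^j$ in place of $Q'$. Since $|x_{2j}|\to\infty$, on
  $U_t$ the values of $Q'\circ\theta^j$ in $\omega$ and $\tilde\omega$
  coincide for all large $j$. Thus
  $\hat\mu(|Q-\tilde Q|>2\eps)\leq2\eps$, which proves the claim.

  On the other hand, on $U_t$ the displacement does not affect whether
  $i$ is close, provided that $|x_i|>2b+1$. So on $A_b\cap U_t$
  \begin{displaymath}
    \tilde Q-Q=\sum_p\pm\big(|z-p|-|p|\big)\,,
  \end{displaymath}
  where $p$ runs over the points joined to the root by an edge of
  $\gamma$. These points are distinct and there are at least two of
  them. By \textbf{(A)} and the independence of $z$, the sum is almost
  surely non-zero. Hence $\hat\mu(A_b)=0$, and so
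  $\mu(A_b)\leq k(1-\mathbf{P}(U_t))$. Letting $t\downarrow0$ proves
  the first statement.

  The property in the second statement therefore holds almost surely
  for $\omega$, and can be verified inside some ball. So its
  probability tends to one along the chosen subsequence. This suffices,
  since every subsequence contains a convergent one.
\end{proof}

\section{Displacements of sample points}
\label{sec:displace}

Put $G=L-L'$. Fix $s\in(0,\frac14)$ and let $\nu=\lceil sn\rceil$. For
a deterministic configuration $Y$ of $n-\nu$ points define
\begin{equation}
  \label{eq:phi}
  \Phi(Y)=\E\,G(Y+\xi_1+\cdots+\xi_\nu)\,.
\end{equation}
This function is symmetric and $2k$-Lipschitz in each point. Let
$\mathcal{G}$ be the $\sigma$-algebra generated by
$\xi_{\nu+2},\dots,\xi_n$, and let
\begin{displaymath}
  w(x)=\Phi(x+\xi_{\nu+2}+\cdots+\xi_n)\,,\quad x\in\R^d\,.
\end{displaymath}
Call a cube \emph{good} if all sample points in it are regular and all
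edges of $M\sd M'$ at these points belong to a single maximal trail.

\begin{lemma}
  \label{le:field}
  Let $\Lambda\subset K_n$ be an open cube of side $R$. Let $v$ be a
  $\mathcal{G}$-measurable smooth vector field with compact support in
  $\Lambda$, such that $|v|\leq1$ and $\|Dv\|\leq A$. Then, for
  $R\geq R_0(A)$,
  \begin{displaymath}
    s\,\E\int\langle\nabla w,v\rangle\,dx
    \leq CR^d\big(R^{-(d-2)/4}
    +\Prob{\Lambda\text{ is not good}}^{1/2}\big)\,,
  \end{displaymath}
  where $C$ may also depend on $A$.
\end{lemma}
\begin{proof}
  Put $\tau=R^{-(d-2)/4}$ and $h=\tau R^{-d/2}$. Let $\Xi^h$ be obtained
  by replacing $\xi_i$ with $\xi_i+hv(\xi_i)$ for all $i\leq\nu+1$. For
  large $R$ the map $x\mapsto x+hv(x)$ is a diffeomorphism of $\Lambda$.
  So the number $J$ of indices $i\leq\nu+1$ with $\xi_i\in\Lambda$ is
  unchanged, and $\E J^2\leq CR^{2d}$.

  Given $\mathcal{G}$, the density of each displaced point relative to
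  the uniform law on $K_n$ is $1+O(h)$ in $\Lambda$ and $1$ elsewhere.
  Therefore the density of $\Xi^h$ relative to $\Xi$ has variance at
  most $(1+Ch^2R^d/n)^n-1\leq C\tau^2$. By the Cauchy--Schwarz
  inequality,
  \begin{equation}
    \label{eq:change}
    |\E f(\Xi^h)-\E f(\Xi)|\leq C\tau R^d
    \qquad\text{if }|f|\leq kJ\,.
  \end{equation}

  Define
  \begin{displaymath}
    D(\Xi)=\sum_{i\leq\nu+1}\langle\nabla_iL(\Xi),v(\xi_i)\rangle\,,
    \qquad
    V(\Xi)=\sum_{i\leq\nu+1,\;\xi_i\in\Lambda}\min(1,h/d_i)\,,
  \end{displaymath}
  where $\nabla_i$ is the gradient in the $i$th point and $d_i$ is the
  distance from $\xi_i$ to the nearest other point. Note that
  $\nabla_iL(\Xi)$ is the sum of the unit vectors pointing to $\xi_i$
  from its neighbours in $M$. Define $D'$ in the same way from $L'$.
  Then $|D|,|D'|,V\leq kJ$. Since $\E(d_i^{-1}\mid\xi_i)\leq C$, we have
  $\E V(\Xi)\leq ChR^d$. By symmetry and Fubini's theorem,
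  \begin{equation}
    \label{eq:gradient}
    \E\big(D(\Xi)-D'(\Xi)\big)
    =\frac{\nu+1}{n}\,\E\int\langle\nabla w,v\rangle\,dx\,.
  \end{equation}
  For vectors $a\neq0$ and $|u|\leq2$,
  \begin{equation}
    \label{eq:taylor}
    |a+hu|\leq|a|+h\langle a,u\rangle/|a|+4h\min(1,h/|a|)\,.
  \end{equation}
  Use the optimal graph of $\Xi^h$ as a factor of $\Xi$. Since $v$
  changes by at most $Ah$ under the displacement, (\ref{eq:taylor})
  gives
  \begin{equation}
    \label{eq:back}
    L(\Xi)\leq L(\Xi^h)-hD(\Xi^h)+Ch\big(V(\Xi^h)+hJ\big)\,.
  \end{equation}

  Let $\lambda^*$ be the maximum of $\lambda$ over the sample points in
  $\Lambda$, or zero if there are none. By Lemma~\ref{le:tail},
  $\E\lambda^*\leq R+CR^d\int_R^\infty r^{-d}dr\leq CR$. Suppose that
  $\Lambda$ is good. If a maximal trail visits $\Lambda$, let $F$ be
  its portion from the first to the last visit. Trim $F$ as in the
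  proof of Lemma~\ref{le:exchange}, take the symmetric difference with
  $M$, and join the two ends by a new edge. Call the resulting
  pseudo-factor $\Gamma$. If there is no trail or the trimmed trail is
  trivial, put $\Gamma=M$. Lemma~\ref{le:exchange} applied to $F$ shows
  that
  \begin{displaymath}
    |\Gamma|\leq L(\Xi)+C(R+\lambda^*)\,.
  \end{displaymath}
  With at most five exceptions, $\Gamma$ and $M'$ have the same edges
  at the points in $\Lambda$. Moreover, only the new edge can be
  surplus. Use $\Gamma$ as a pseudo-factor of $\Xi^h$. By
  Lemma~\ref{le:switch} and (\ref{eq:taylor}),
  \begin{equation}
    \label{eq:forth}
    L(\Xi^h)\leq L(\Xi)+hD'(\Xi)+ChV(\Xi)+C(R+\lambda^*)\,.
  \end{equation}

  Adding (\ref{eq:back}) and (\ref{eq:forth}), we find that for a good
  cube
  \begin{displaymath}
    D(\Xi^h)-D'(\Xi)
    \leq C\big(V(\Xi)+V(\Xi^h)+hJ+(R+\lambda^*)/h\big)\,.
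  \end{displaymath}
  In any case the left-hand side is at most $2kJ$. Take expectations,
  apply (\ref{eq:change}) to $D$ and $V$, and note that $R/h=\tau R^d$.
  The claim now follows from (\ref{eq:gradient}).
\end{proof}

\begin{lemma}
  \label{le:move}
  If $x$ is uniform in $K_n$ and independent of $\mathcal{G}$, then
  $\sup_{y\in B(x,r)}|w(y)-w(x)|\to0$ in probability for each $r$.
\end{lemma}
\begin{proof}
  Let $\varphi$ be a smooth even probability density supported by
  $B(0,\eps)$, $\eps\leq1$, and let $\bar w=\varphi*w$. Then
  $|\bar w-w|\leq2k\eps$, $|\nabla\bar w|\leq2k$, and the Lipschitz
  constant of $\nabla\bar w$ is bounded in terms of $k$ and $\varphi$.

  For a cube $\Lambda\subset K_n$ of the grid $R\Z^d$ let $\Lambda^\circ$
  be the concentric cube of side $R-4$. Apply Lemma~\ref{le:field} to
  \begin{displaymath}
    v=\varphi*\big(\mathbf{1}_{\Lambda^\circ}\nabla\bar w/
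    |\nabla\bar w|\big)\,,
  \end{displaymath}
  where $0/0=0$. Here $A$ depends only on $\varphi$, and
  $\int\langle\nabla w,v\rangle\,dx=\int_{\Lambda^\circ}|\nabla\bar w|\,dx$.
  By Theorem~\ref{th:one}, the expected number of these cubes that are
  not good is $o(n)$. The part of $K_n$ outside all $\Lambda^\circ$ has
  volume at most $Cn/R+o(n)$. Summing over the cubes, we obtain
  \begin{displaymath}
    \limsup_n\frac1n\,\E\int_{K_n}|\nabla\bar w|\,dx
    \leq C(\varphi,s)\big(R^{-(d-2)/4}+R^{-1}\big)\,.
  \end{displaymath}
  Since $d\geq3$ and $R$ is arbitrary, the left-hand side is zero. So
  the integral of $|\nabla\bar w|$ over $B(x,r+1)$ tends to zero in
  probability. By the Lipschitz bound, so does its supremum over
  $B(x,r)$. Finally, let $\eps\downarrow0$.
\end{proof}

Given $x$, $y$ and $r$ with $|x-y|>2r$, let $X^*$ be the configuration
obtained from $X$ by moving all its points in $B(x,r)$ to $x$ and all
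its points in $B(y,r)$ to $y$. If $|x-y|\leq2r$, put $X^*=X$.

\begin{lemma}
  \label{le:gather}
  Let $x$, $y$ and the $n-\nu-1$ points of $Y$ be independent and
  uniform in $K_n$. Then $\Phi(Y+x)-\Phi((Y+x)^*)\to0$ in probability
  for each $r$.
\end{lemma}
\begin{proof}
  For a point $u$ of $Y+x$ let $\kappa(u)$ be the largest change of
  $\Phi$ caused by moving $u$ by at most $2r$. Then $\kappa(u)\leq4kr$,
  and $\kappa(x)\to0$ in probability by Lemma~\ref{le:move}. Let $T$ be
  the sum of $\kappa(u)$ over the points of $Y$ in
  $B(x,r)\cup B(y,r)$. By exchangeability, the independence of $y$ and
  the Cauchy--Schwarz inequality,
  $\E T\leq C(r)(\E\kappa(x)^2)^{1/2}\to0$.

  With probability tending to one the two balls are disjoint and lie in
  $K_n$. The number $m$ of points of $Y$ in them is tight. Condition on
  $x$, $y$, the labels of the points of $Y$ in each ball, and the
  positions of the other points. Then $\Phi(Y+x)$ becomes a function
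  $f$ of a uniform point $U$ in a product of $m$ balls. Changing one
  coordinate at a time shows that, for an independent copy $U'$, the
  conditional mean of $|f(U)-f(U')|$ is at most that of $T$. Since $f$
  is $2k$-Lipschitz in each coordinate, for bounded $m$ its oscillation
  is small whenever this mean is small. So the oscillation of $f$ tends
  to zero in probability.
\end{proof}

\section{Approximation in variance}
\label{sec:variance}

For odd $k$ a single point cannot be removed by a local change, because
of parity. The coupling in the next proof reduces the transfer of one
point across $K_n$ to local displacements and the transfer of a pair.

\begin{theorem}
  \label{th:variance}
  If (\ref{eq:ell}) holds, then $\Var\big(L(\Xi)-L'(\Xi)\big)=o(n)$.
\end{theorem}
\begin{proof}
  Cut $K$ by a hyperplane into two parts of equal volume, and let $K^+$
  and $K^-$ be the corresponding parts of $K_n$. Let $x$ and $y$ be
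  uniform in $K^+$ and $K^-$, independent of each other and of $\Xi$.
  Put
  \begin{displaymath}
    g_j(u)=\E\big(G(\Xi)\mid\xi_j=u,\,\xi_{j+1},\dots,\xi_n\big)\,.
  \end{displaymath}
  The variance of a function $g$ under the uniform law on $K_n$ is at
  most $\E(g(x)-g(y))^2$. So the orthogonality of martingale
  differences yields
  \begin{equation}
    \label{eq:martingale}
    \Var G(\Xi)\leq\sum_{j=1}^n\E\big(g_j(x)-g_j(y)\big)^2\,.
  \end{equation}

  We use (\ref{eq:phi}) both with $\nu=\lceil sn\rceil$ and with
  $\nu=0$, when $\Phi=G$. Let $m=j-1-\nu\geq1$, and let $Y$ consist of
  the points $\xi_i$ with $i>\nu$ and $i\neq j$. Define
  \begin{displaymath}
    t(u)=
    \begin{cases}
      \vol\big(K^+\cap B(x,|u-x|)\big), & u\in K^+,\\
      \vol\big(K^-\cap B(y,|u-y|)\big), & u\in K^-.
    \end{cases}
  \end{displaymath}
  If $u$ is uniform in $K_n$, then $t(u)$ is uniform in $[0,n/2]$ and
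  independent of the part that contains $u$. Let $t_0$ be the least
  value of $t$ among $\xi_{\nu+1},\dots,\xi_{j-1}$, and let $W$ be $Y$
  without the point that attains it. Given $x$, $y$, $t_0$ and $W$, the
  removed point is equally likely to be in $K^+$ and in $K^-$. We may
  therefore generate points $a\in K^+$ and $b\in K^-$ with the two
  corresponding conditional laws, and take $Y=W+a$ or $Y=W+b$ according
  to an independent fair coin. It follows that
  \begin{displaymath}
    g_j(x)-g_j(y)=\tfrac12\,\E(Z\mid x,y,\xi_{j+1},\dots,\xi_n)\,,
  \end{displaymath}
  where
  \begin{displaymath}
    Z=\Phi(W+x+a)-\Phi(W+y+b)+\Phi(W+x+b)-\Phi(W+y+a)\,.
  \end{displaymath}
  If $a$ is moved to $x$ and $b$ to $y$, the last two terms cancel. By
  (\ref{eq:add-two}),
  \begin{displaymath}
    |Z|\leq C\big(|x-a|+|y-b|+\rho_W(x)+\rho_W(y)\big)\,.
  \end{displaymath}
  The convexity of $K^\pm$ gives $|x-a|+|y-b|\leq Ct_0^{1/d}$. All
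  moments of $\rho_W(x)$ and $\rho_W(y)$ are bounded, because $W$ is a
  uniform sample of at least $n/2$ points with one point removed. Thus
  \begin{equation}
    \label{eq:moment}
    \E Z^4\leq C(n/m)^{4/d}\,.
  \end{equation}

  With $\nu=0$ this bounds the $j$th term of (\ref{eq:martingale}) by
  $C(n/j)^{2/d}$. For $j=1$ the same bound follows from the Lipschitz
  property. So the terms with $j\leq3sn$ contribute at most
  $Cs^{1-2/d}n$.

  For $j>3sn$ take $\nu=\lceil sn\rceil$, so that $m\geq sn$ for large
  $n$. Let $Z^*$ be obtained from $Z$ by applying the operation $*$ to
  all four configurations. The joint law of each of them with $x$ and
  $y$ is at most eight times the law in Lemma~\ref{le:gather}, possibly
  with $x$ and $y$ interchanged. Hence $Z-Z^*\to0$ in probability for
  each $r$, uniformly in $j$. Suppose that $B(x,r)$ and $B(y,r)$ are
  disjoint, that they contain $a$ and $b$ respectively, and that each
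  contains at least $N$ points of $W$. Then Lemma~\ref{le:cluster}
  gives
  \begin{displaymath}
    Z^*=\Phi(W^*+x+x)-\Phi(W^*+y+y)=0\,.
  \end{displaymath}
  The probability of these conditions is arbitrarily close to one,
  uniformly in $j$, if first $r$ and then $n$ are large. So $Z\to0$ in
  probability, and $\E Z^2\to0$ uniformly in $j>3sn$ by
  (\ref{eq:moment}). We conclude that
  $\limsup_n n^{-1}\Var G(\Xi)\leq Cs^{1-2/d}$, and let $s\downarrow0$.
\end{proof}

\section{De-Poissonisation}
\label{sec:depois}

For a Poisson sample, (\ref{eq:additive}) is a sum of independent
terms. To pass to samples of fixed size we use the following special
case of \cite[Th.~2.12]{penrose}.

\begin{lemma}
  \label{le:penrose}
  Let $X_m$ consist of the first $m$ terms of a sequence of independent
  uniform points in $K$, and let $\Pi_n$ be a Poisson process of
  intensity $n$ on $K$. Let $H_n$ be functionals of finite sets with
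  $H_n(\emptyset)=0$ and with uniformly bounded increments
  $I_{m,n}=H_n(X_{m+1})-H_n(X_m)$. Assume that
  $n^{-1}\Var H_n(\Pi_n)\to\tau^2$ and that
  $n^{-1/2}(H_n(\Pi_n)-\E H_n(\Pi_n))$ converges in distribution to
  $\mathcal{N}(0,\tau^2)$. Assume also that $\E I_{m,n}\to\alpha$ and
  $\E I_{m,n}I_{m',n}\to\alpha^2$ uniformly over $m<m'$ in
  $[n-n^{2/3},n+n^{2/3}]$. Then $\alpha^2\leq\tau^2$, and the two limit
  relations assumed for $H_n(\Pi_n)$ hold for $H_n(X_n)$ with
  $\tau^2-\alpha^2$ in place of $\tau^2$.
\end{lemma}

\begin{lemma}
  \label{le:blocks}
  For each fixed $\ell$ there is $\sigma_\ell\geq0$, not depending on
  $K$, such that $n^{-1}\Var L'(\Xi)\to\sigma_\ell^2$ and
  $n^{-1/2}(L'(\Xi)-\E L'(\Xi))$ converges in distribution to
  $\mathcal{N}(0,\sigma_\ell^2)$.
\end{lemma}
\begin{proof}
  Put $H_n(X)=L'(n^{1/d}X)$. By (\ref{eq:additive}), $H_n(\Pi_n)$ is a
  sum of $(1+o(1))n\ell^{-d}$ independent copies of a fixed square
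  integrable variable, so the classical central limit theorem applies.
  Edges can always be replaced by wall edges, whence
  $|I_{m,n}|\leq k\ell$. For $m<m'$ as in Lemma~\ref{le:penrose}, the
  two added points fall into different blocks with probability tending
  to one. The numbers of earlier points in these blocks are
  asymptotically independent Poisson variables with mean $\ell^d$, and
  the points are uniform given their numbers. So $(I_{m,n},I_{m',n})$
  converges in total variation, uniformly in $m$ and $m'$, to a pair of
  independent copies of a variable whose law depends only on $d$, $k$
  and $\ell$. Thus Lemma~\ref{le:penrose} applies.
\end{proof}

The last lemma shows that the limit is non-degenerate.

\begin{lemma}
  \label{le:positive}
  For all large $n$, $\Var L(\Xi)\geq cn$.
\end{lemma}
\begin{proof}
  Let $A$ be a configuration of $m$ points in $B(a,1)$, where $m\geq N$
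  is even, and let $Y$ have $n-m$ points, none of them in $B(a,22)$.
  Let $L_0$ be the value of $L$ on $Y$ together with $m$ points at $a$.
  We claim that
  \begin{equation}
    \label{eq:lower}
    L(Y+A)\geq L_0+L(A)-C_0\,,
  \end{equation}
  where $C_0$ does not depend on $m$. In an optimal graph for $Y+A$ the
  number $j$ of edges between $A$ and $Y$ is even, and $j\leq C$ by
  Lemma~\ref{le:long}. Joining their inner ends in pairs and using
  Lemma~\ref{le:switch}, we see that the edges inside $A$ have total
  length at least $L(A)-3j$. Next replace $A$ by $m+j$ points at $a$.
  Attach the $j$ edges to different points among them, and complete the
  degrees by edges of zero length. By Lemmas~\ref{le:switch} and
  \ref{le:cluster}, the edges that are not inside $A$ have total length
  at least $L_0-j$. This proves (\ref{eq:lower}).

  Fix $m$ so large that $m$ independent uniform points in $B(a,1)$
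  satisfy $L(A)>C_0+2$ with some probability $p_1>0$. This is possible
  because $L(A)\geq cm^{1-1/d}$ for well separated points. With some
  probability $p_0>0$ all the points are within $1/(km)$ of $a$, and
  then $L(Y+A)\leq L_0+1$. So, whatever $Y$ is, the values of $L(Y+A)$
  on the first event exceed those on the second by at least one.

  Call a cube of the grid $50\Z^d$ in $K_n$ \emph{special} if it
  contains exactly $m$ sample points, all within unit distance of its
  centre. The expected number of special cubes is at least $cn$.
  Condition on the set of special cubes and on the points outside them.
  The contents of the special cubes are then independent, and each
  consists of $m$ uniform points in a unit ball. The conditional mean
  of $L(\Xi)$ given the content of one of them has variance at least
  $p_0p_1$. The variance of a function of independent variables is at
  least the sum of the variances of its conditional means given the
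  single variables, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  For fixed $\ell$ put
  \begin{displaymath}
    \eps_\ell=\limsup_n\big(n^{-1}\Var(L(\Xi)-L'(\Xi))\big)^{1/2}\,.
  \end{displaymath}
  Then $\eps_\ell\to0$ as $\ell\to\infty$, since otherwise we could
  choose a sequence of pairs $(n,\ell)$ that satisfies (\ref{eq:ell})
  and contradicts Theorem~\ref{th:variance}. By Lemma~\ref{le:blocks},
  all limit points of $(n^{-1}\Var L(\Xi))^{1/2}$ are within
  $\eps_\ell$ of $\sigma_\ell$. Therefore this sequence has a finite
  limit $\sigma=\lim_\ell\sigma_\ell$. The limit does not depend on
  $K$, and it is positive by Lemma~\ref{le:positive}.

  The variables $n^{-1/2}(L(\Xi)-\E L(\Xi))$ and
  $n^{-1/2}(L'(\Xi)-\E L'(\Xi))$ are at distance at most
  $\eps_\ell+o(1)$ in $L^2$, and the second converges in distribution
  to $\mathcal{N}(0,\sigma_\ell^2)$. Letting $\ell\to\infty$, we see
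  that the first converges in distribution to
  $\mathcal{N}(0,\sigma^2)$. It remains to recall that $L(\Xi)$ is
  distributed as $n^{1/d}L_n$.
\end{proof}

\end{document}
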